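\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Realization of primely generated monoids]{The realization problem for primely generated refinement monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every primely generated conical refinement monoid, of any cardinality, is the monoid of finitely generated projective modules of a von Neumann regular algebra over any prescribed field. Among the monoids whose free primes satisfy the descending chain condition, which include the finitely generated ones, we determine those that come from $C^*$-algebras of real rank zero.
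\end{abstract}

\maketitle

\section*{Introduction}

For a ring $R$, let $V(R)$ be the monoid of equivalence classes of idempotent matrices over $R$. If $R$ is von Neumann regular, or a $C^*$-algebra of real rank zero, then $V(R)$ is a conical refinement monoid. The \emph{realization problem}, posed by Goodearl \cite{Goo95}, asks which monoids arise in this way; see \cite{Areal, ABCPV} for surveys. Not all of them do: Wehrung \cite{Weh} constructed a dimension monoid of cardinality $\aleph_2$ which is not $V(R)$ for any regular ring $R$. For this reason most positive results concern countable monoids. A notable exception is the realization of continuous dimension scales in \cite{GW}.

\medskip

A non-invertible element $p$ of a monoid is \emph{prime} if $p\le a+b$ forces $p\le a$ or $p\le b$. A conical monoid is \emph{primely generated} if its primes generate it. This class of refinement monoids contains all the finitely generated ones \cite{Brook}. Ara and Pardo \cite{AP} described its members by means of partially ordered systems of semigroups, with the realization problem in view. They also proved that these monoids are \emph{tame}, that is, direct limits of finitely generated refinement monoids. Since Wehrung's example is tame, this alone cannot give a realization theorem in all cardinalities.

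\medskip

Several subclasses have been realized by regular rings: the monoids $G\sqcup\{0\}$ with $G$ a countable abelian group \cite{AGP}, the monoids of row-finite graphs \cite{AB}, the monoids of finite posets \cite{Aposet}, and all finitely generated conical refinement monoids \cite{ABP}. The most recent result is due to Ara, Bosa, Cantier, Pardo and Vilalta \cite{ABCPV}, who realize the countable \emph{super adaptable} monoids, a subclass of the primely generated ones. They also realize the countable primely generated monoids without free primes by $C^*$-algebras of real rank zero.

\medskip

Here we settle the problem for regular rings on the whole class studied in \cite{AP}. For a prime $p$ of $M$, write $M_{<p}$ for the order-ideal generated by the primes $q$ with $q\le p$ and $p\nleq q$. Recall that $p$ is \emph{free} if $np\le mp$ implies $n\le m$.

\begin{theor}\label{thm:main}
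Let $M$ be a primely generated conical refinement monoid, of arbitrary cardinality.
\begin{enumerate}
\item For every field $K$ there is a von Neumann regular $K$-algebra $R$ with $V(R)\cong M$. If $M$ has an order-unit $u$, then $R$ can be chosen unital, with $[1]$ corresponding to $u$.
\item If $M\cong V(A)$ for a $C^*$-algebra $A$ of real rank zero, then $M$ satisfies the following condition:
\begin{enumerate}
\item[$(*)$] whenever $p$ is a free prime and $p+x=p+y$ with $x,y\in M_{<p}$, there is $z\in M_{<p}$ such that $x+z=y+z$.
\end{enumerate}
The converse holds if the free primes of $M$ satisfy the descending chain condition. In particular, it holds if $M$ is finitely generated or has no free primes.
\end{enumerate}
\end{theor}

Part (1) contains the realization theorems of \cite{ABP} and \cite{ABCPV}, and its proof does not use them. It shows that the cardinality obstruction of \cite{Weh} never occurs for primely generated monoids. We do not decide the realization problem for arbitrary countable conical refinement monoids. We also leave open the converse in part (2) without the chain condition.

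\medskip

The proof treats each prime separately. To a prime $p$ we attach a regular category in which everything below $p$ is represented by \emph{sinks}, that is, by independent objects whose endomorphism rings are fields. We then identify each sink with the lower object that it stands for. This is an amalgamation in the spirit of Bergman \cite{Ber}. Such amalgamations usually destroy regularity, but we show in Section~\ref{sec:gluing} that gluing along sinks preserves it and induces a pushout of monoids. The construction is given by generators and relations, so it is functorial in the finite set of primes that have been glued. No enumeration of the primes is needed, and this is why cardinality plays no role.

\medskip

The categories for single primes are built in Section~\ref{sec:blocks}. For free primes we use commuting Toeplitz operators with rational symbols, an idea taken from \cite{Aposet, ABP}. For regular primes we use the regular algebra of a graph \cite{AB}. As in \cite{Szy, ABCPV}, a presentation of a group is encoded in a graph with loops. Section~\ref{sec:rings} proves Theorem~\ref{thm:main}(1), and Section~\ref{sec:cstar} proves Theorem~\ref{thm:main}(2).

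\section{$I$-systems and regular categories}\label{sec:prelim}

In this section we fix notation and recall the structure theorem of \cite{AP}. Monoids are commutative, $\N=\{1,2,\dots\}$, $\Z^+=\N\cup\{0\}$, and $F(X)$ is the free commutative monoid on a set $X$.

Let $I$ be a poset whose elements are divided into \emph{free} and \emph{regular} ones. An \emph{$I$-system} $\cJ$ has an abelian group $G_p$ for each $p\in I$. We put $M_p=G_p$ if $p$ is regular, and $M_p=\N\times G_p$ if $p$ is free. The system also has semigroup homomorphisms $\varphi_{pq}\colon M_q\to G_p$ for $q<p$, whose extensions to the Grothendieck groups are compatible with composition. Write
$$\Omega=\bigsqcup_{p\in I}M_p,\qquad \Omega_{<p}=\bigsqcup_{q<p}M_q,$$
and let $\varphi_p\colon F(\Omega_{<p})\to G_p$ be the homomorphism defined by the maps $\varphi_{pq}$. The last axiom is that $\varphi_p$ is surjective when $p$ is free. We let $G_p$ act on $\N\times G_p$ by translation in the second coordinate.

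\begin{theor}[{\cite[Theorem 0.1, Corollary 1.8, Proposition 1.9]{AP}}]\label{thm:AP}
Let $M$ be a primely generated conical refinement monoid, and let $I$ be its poset of primes, where primes dominating each other are identified. There is an $I$-system $\cJ$ such that $M$ is presented by generators $[x]$, $x\in\Omega$, and the relations
\begin{equation}\tag{$R_p$}
\begin{aligned}
{[x]+[x']}&=[x+x'] &&(x,x'\in M_p),\\
[x]+[y]&=[x+\varphi_p(y)] &&(x\in M_p,\ y\in\Omega_{<p}),
\end{aligned}
\end{equation}
for $p\in I$. The semigroup $M_p$ is the archimedean component of $p$, and a free prime $p$ is represented by $(1,0)\in M_p$. The order-ideal $M_{<p}$ is presented by the generators in $\Omega_{<p}$ and the relations $(R_q)$ with $q<p$.
\end{theor}

For each free $p$ and each $g\in G_p$, we fix $x_g\in F(\Omega_{<p})$ with $\varphi_p(x_g)=g$. We take $x_0=0$.

\begin{lem}\label{lem:absorb}
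Let $p$ be free and let $\theta\colon F(\Omega_{<p})\to N$ be a monoid homomorphism. Suppose that $v\in N$ satisfies $v+\theta(x)=v$ whenever $\varphi_p(x)=0$. Then the relations $(R_p)$ hold in $N$ if we set $[(n,g)]=nv+\theta(x_g)$, and $[y]=\theta(y)$ for $y\in\Omega_{<p}$.
\end{lem}

\begin{proof}
It suffices to show that $v+\theta(x)$ depends only on $\varphi_p(x)$. Assume that $\varphi_p(x)=\varphi_p(x')$, and choose $y$ with $\varphi_p(y)=-\varphi_p(x)$. Then
$$v+\theta(x)=v+\theta(x)+\theta(y+x')=v+\theta(x+y)+\theta(x')=v+\theta(x').\qedhere$$
\end{proof}

It will be convenient to work with small $K$-linear categories, called \emph{$K$-categories} below. Such a category $\cA$ has an associated algebra $\bigoplus_{X,Y}\cA(X,Y)$, which need not be unital. We pass freely to the category obtained from $\cA$ by adjoining finite direct sums and images of idempotents, and we still call its objects \emph{objects of $\cA$}. Their isomorphism classes form the monoid $V(\cA)$, which is the monoid $V$ of the associated algebra.

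A morphism $x$ is \emph{regular} if $xyx=x$ for some $y$. The category $\cA$ is \emph{regular} if all its morphisms are, that is, if the associated algebra is regular. We use the following standard facts; see \cite[Chapters 1 and 2]{Goo} for the ring-theoretic background.
\begin{itemize}
\item If $x-xzx$ is regular for some $z$, then $x$ is regular. So $\cA$ is regular if it has an ideal $\cI$ of regular morphisms with $\cA/\cI$ regular.
\item In a regular category, every morphism is the direct sum of an isomorphism and a zero morphism. Idempotents lift modulo ideals, and $V(\cA)$ has refinement.
\item Every finite subset of a regular ring $S$, unital or not, lies in $eSe$ for some idempotent $e\in S$.
\item Regularity passes to directed colimits, and $V$ commutes with them.
\end{itemize}

\section{Gluing along sinks}\label{sec:gluing}

This section contains the main construction. We first glue two categories, and then a family of categories indexed by an arbitrary poset.

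\begin{defi}\label{def:gluing}
A set $J$ of objects of a $K$-category $\cA$ is a \emph{set of sinks} if each $k_j=\End(j)$, $j\in J$, is a field, and $\cA(j,j')=0$ for distinct $j,j'\in J$.

Let $\cB$ be another $K$-category. For each $j\in J$, suppose we are given a finite direct sum $b_j$ of objects of $\cB$ and a unital $K$-algebra homomorphism $\sigma_j\colon k_j\to\End(b_j)$. The \emph{gluing} of $\cA$ to $\cB$ is the $K$-category generated by the disjoint union of $\cA$ and $\cB$ and by the entries of isomorphisms $\tau_j\colon j\to b_j$ and of their inverses, subject to
$$\tau_j\,c=\sigma_j(c)\,\tau_j\qquad (j\in J,\ c\in k_j).$$
\end{defi}

For the next three results, assume that $\cA$ and $\cB$ are regular, and let $\cC$ be their gluing. Let $\cS$ be the ideal of $\cA$ formed by the morphisms that factor through a finite direct sum of sinks. Let $\cI$ be the ideal of $\cC$ formed by the morphisms that factor through an object of $\cB$.

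\begin{lem}\label{lem:ff}
The functor $\cB\to\cC$ is fully faithful. For objects $X$ of $\cA$ and $Y$ of $\cB$, every morphism $Y\to X$ in $\cC$ is a finite sum of terms $a\tau_j^{-1}b$, and every morphism $X\to Y$ is a finite sum of terms $b\tau_j a$, with $a$ in $\cA$ and $b$ in $\cB$. Moreover, $\cA/\cS$ is equivalent to $\cC/\cI$.
\end{lem}

\begin{proof}
Consider a word in the generators of $\cC$. A subword that leaves $\cB$ and then returns to it for the first time is an entry of $\tau_{j'}a\tau_j^{-1}$, where $a\in\cA(j,j')$. This composite is $0$ if $j\ne j'$, and it is $\sigma_j(a)$ if $j=j'$. So all such subwords can be replaced by morphisms of $\cB$. This proves fullness and the description of the mixed morphisms.

To prove faithfulness, let $H$ be a $K$-linear functor from $\cB$ to vector spaces. For $X$ in $\cA$ put
$$H(X)=\bigoplus_{j\in J}\cA(j,X)\otimes_{k_j}H(b_j),$$
where $k_j$ acts on $H(b_j)$ through $\sigma_j$. This is a functor on $\cA$. Since $J$ is a set of sinks, $H(j)=H(b_j)$ as $k_j$-spaces. Hence $H$ extends to $\cC$, with each $\tau_j$ acting as the identity. Taking for $H$ the representable functors shows that $\cB\to\cC$ is faithful.

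Finally, killing $\cB$ in the presentation of $\cC$ leaves a presentation of $\cA/\cS$.
\end{proof}

An object of $\cC$ will be called \emph{standard} if it is written as $X\oplus Y$, with $X$ in $\cA$ and $Y$ in $\cB$. Every object of $\cC$ is a direct summand of a standard one.

\begin{lem}\label{lem:support}
Let $Z=X_1\oplus\dots\oplus X_n\oplus Y$, with $X_i$ in $\cA$ and $Y$ in $\cB$, and let $y\in\cI(Z,Z)$. There are decompositions $X_i=X_i'\oplus S_i$ in $\cA$, where each $S_i$ is a finite direct sum of sinks, such that $y$ is the direct sum of the zero endomorphism of $\bigoplus_iX_i'$ and an endomorphism of $\bigoplus_iS_i\oplus Y$.
\end{lem}

\begin{proof}
Factor $y$ through an object of $\cB$, and expand the two factors as in Lemma~\ref{lem:ff}. For each $i$, the expansion involves finitely many morphisms $a\colon j\to X_i$ and $a'\colon X_i\to j$ of $\cA$, with $j\in J$. Choose $c,c'$ with $aca=a$ and $a'c'a'=a'$.

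The elements $ac$ and $c'a'$ belong to the regular ring $\cS(X_i,X_i)$, so they all lie in the corner of one idempotent $e_i$ of this ring. Then $e_ia=a$ and $a'e_i=a'$. The image $S_i$ of $e_i$ is a direct summand of a finite sum of sinks. The endomorphism ring of such a sum is a product of matrix rings over the fields $k_j$, so $S_i$ is itself a sum of sinks. Take for $X_i'$ the image of $1-e_i$.
\end{proof}

\begin{prop}\label{prop:gluing}
The category $\cC$ is regular, and the natural map
$$\bigl(V(\cA)\oplus V(\cB)\bigr)\big/\bigl([j]=[b_j]:j\in J\bigr)\longrightarrow V(\cC)$$
is an isomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:support}, an endomorphism in $\cI$ of a standard object is the direct sum of zero and an endomorphism of an object isomorphic to an object of $\cB$. It is therefore regular, by Lemma~\ref{lem:ff}. A morphism $Z\to Z'$ is a corner of an endomorphism of $Z\oplus Z'$, so all morphisms in $\cI$ are regular. Since $\cC/\cI\simeq\cA/\cS$ is regular, so is $\cC$.

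Denote by $N$ the monoid on the left. To prove surjectivity, let $e$ be an idempotent endomorphism of a standard object $X\oplus Y$. Lift its image in $\cA/\cS$ to an idempotent $a\in\cA(X,X)$. Write $X=X_1\oplus X_2$, with $a$ the projection onto $X_1$, and apply Lemma~\ref{lem:support} to $e-a$. Then $e$ is the direct sum of the identity of $X_1'$, the zero endomorphism of $X_2'$, and an idempotent endomorphism of $S_1\oplus S_2\oplus Y$. By Lemma~\ref{lem:ff}, the image of this last idempotent is isomorphic to an object of $\cB$. So the class of $e$ comes from $N$.

To prove injectivity, let $\theta\colon X\oplus Y\to X'\oplus Y'$ be an isomorphism between standard objects. Choose $a\in\cA(X,X')$ congruent to $\theta$ modulo $\cI$, and decompose $a$ as the direct sum of an isomorphism and a zero morphism $S\to S'$. As $a$ is invertible modulo $\cS$, the identities of $S$ and $S'$ lie in $\cS$. Hence $S$ and $S'$ are sums of sinks. The defining relations of $N$ allow us to transfer $S$ to $Y$ and $S'$ to $Y'$. We may therefore assume that $X'=X$ and that $\theta$ is congruent to $1_X$ modulo $\cI$.

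Apply Lemma~\ref{lem:support} to $\theta-(1_X\oplus0)$, regarded as an endomorphism of $X\oplus Y\oplus Y'$. We get $X=X_0\oplus S_0$, with $S_0$ a sum of sinks, such that $\theta$ is the direct sum of $1_{X_0}$ and an isomorphism $S_0\oplus Y\to S_0\oplus Y'$. Let $b$ be the object of $\cB$ obtained from $S_0$ by replacing each $j$ with $b_j$. Then $b\oplus Y\cong b\oplus Y'$ in $\cB$, by Lemma~\ref{lem:ff}. Thus, in $N$,
$$[X]+[Y]=[X_0]+[b]+[Y]=[X_0]+[b]+[Y']=[X]+[Y'].\qedhere$$
\end{proof}

We now pass to infinitely many categories. The poset in the next result is not assumed to satisfy any chain condition.

\begin{theor}\label{thm:poset}
Let $K\subseteq k$ be fields and let $I$ be a poset. For each $p\in I$, suppose we are given:
\begin{enumerate}
\item[(a)] a regular $k$-category $\cA_p$ and a set $\Omega_p$ of objects of $\cA_p$;
\item[(b)] a set $J_p$ of sinks of $\cA_p$, disjoint from $\Omega_p$, and a $K$-embedding $\sigma_j\colon k_j\to k$ for each $j\in J_p$;
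\item[(c)] a map $\lambda\colon J_p\to F\bigl(\bigsqcup_{q<p}\Omega_q\bigr)\setminus\{0\}$.
\end{enumerate}
Then there is a regular $K$-algebra $R$ such that
$$V(R)\cong\Bigl(\bigoplus_{p\in I}V(\cA_p)\Bigr)\Big/\bigl([j]=[\lambda(j)]:p\in I,\ j\in J_p\bigr),$$
where $[\lambda(j)]$ is the sum of the classes of the terms of $\lambda(j)$.
\end{theor}

\begin{proof}
Let $T$ be a finite subset of $I$. Take the disjoint union of the categories $\cA_p$, for $p\in T$, and of one object $\omega$ with endomorphism ring $k$ for each $\omega\in\Omega_q$ with $q\notin T$. For $p\in T$ and $j\in J_p$, let $b_j$ be the direct sum of the terms of $\lambda(j)$. The field $k$ acts on each term by scalars, and so $k_j$ acts on $b_j$ through $\sigma_j$.

Let $\cB_T$ be the $K$-category obtained from this disjoint union by adjoining isomorphisms $\tau_j\colon j\to b_j$ that intertwine the actions of $k_j$. Let $N_T$ be the quotient of
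$$\bigoplus_{p\in T}V(\cA_p)\ \oplus\ F\Bigl(\bigsqcup_{q\notin T}\Omega_q\Bigr)$$
by the relations $[j]=[\lambda(j)]$, for $p\in T$ and $j\in J_p$.

We show by induction on $|T|$ that $\cB_T$ is regular and that the natural map $N_T\to V(\cB_T)$ is an isomorphism. This is clear for $T=\emptyset$. Otherwise, let $p$ be maximal in $T$ and put $T'=T\setminus\{p\}$. No element of $T'$ lies above $p$, so no defining isomorphism of $\cB_{T'}$ involves an object of $\Omega_p$. Thus $\cB_{T'}$ is the disjoint union of a regular category $\cB$ and of the isolated objects $\omega\in\Omega_p$. Correspondingly, $N_{T'}\cong V(\cB)\oplus F(\Omega_p)$.

For $j\in J_p$ the object $b_j$ belongs to $\cB$. Comparing presentations, we see that $\cB_T$ is the gluing of $\cA_p$ to $\cB$. The induction step now follows from Proposition~\ref{prop:gluing}.

For finite sets $T\subseteq U$ there is a functor $\cB_T\to\cB_U$. It sends each generator to the generator of the same name. If $q\in U\setminus T$ and $\omega\in\Omega_q$, it sends the field $k$ at $\omega$ to the scalar endomorphisms of $\omega$ in $\cA_q$. These functors form a directed system, whose colimit is regular and has monoid $\varinjlim N_T$. This is the monoid in the statement. Let $R$ be the algebra associated to the colimit.
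\end{proof}

\section{The category attached to a single prime}\label{sec:blocks}

In this section we build the categories to which Theorem~\ref{thm:poset} will be applied. Throughout, $k$ is an arbitrary field. We begin with the category needed for a free prime.

\begin{lem}\label{lem:free}
Let $\Xi$ be a set. There is a regular $k$-category $\cT(\Xi)$ with object set $\{v\}\sqcup\Xi$ such that:
\begin{enumerate}
\item $\Xi$ is a set of sinks, and $\End(\xi)$ is the field of rational functions over $k$ in variables indexed by $\Xi\setminus\{\xi\}$;
\item $V(\cT(\Xi))$ is presented by the generators $v$ and $\xi\in\Xi$ and the relations $v=v+\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L=k(t_\xi:\xi\in\Xi)$, $k_\xi=k(t_\eta:\eta\ne\xi)$ and $H_\xi=k_\xi[[t_\xi]]$. Regard $f\in L$ as an element of $k_\xi((t_\xi))$. Let $T_\xi(f)$ be the $k_\xi$-linear operator on $H_\xi$ which multiplies by $f$ and then deletes the polar part.

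The polar parts of the elements of $gH_\xi$ lie in a finite-dimensional space. Hence $T_\xi(f)T_\xi(g)-T_\xi(fg)$ has finite rank. It is zero when $f,g\in k_\xi$, and for given $f$ and $g$ this happens for all but finitely many $\xi$.

Define
$$\Hom(\xi,\xi)=k_\xi,\qquad \Hom(\xi,v)=H_\xi,\qquad \Hom(v,\xi)=\Hom_{k_\xi}(H_\xi,k_\xi),$$
and $\Hom(\xi,\eta)=0$ for $\xi\ne\eta$. Let $\End(v)$ be the ring of pairs
$$\bigl(f,(S_\xi)_\xi\bigr)\in L\times\prod_{\xi}\End_{k_\xi}(H_\xi)$$
such that $S_\xi-T_\xi(f)$ has finite rank for all $\xi$ and is zero for almost all $\xi$. Composition is that of linear maps, and a composite $v\to\xi\to v$ has first coordinate $0$.

The ideal $\cS$ generated by the sinks consists of the finitely supported families of maps of finite rank, so its elements are regular. The quotient by $\cS$ has a single nonzero object, with endomorphism ring $L$. Therefore $\cT(\Xi)$ is regular.

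Write $T(f)=(f,(T_\xi(f))_\xi)$. Then $T(t_\xi^{-1})T(t_\xi)=1$, and $1-T(t_\xi)T(t_\xi^{-1})$ is an idempotent of rank one supported at $\xi$. Thus $v\cong v\oplus\xi$.

By refinement, the monoid is generated by the sinks and the direct summands of $v$. Let $e\in\End(v)$ be idempotent. If its first coordinate is $0$, then its image is a sum of sinks. Otherwise the image of $1-e$ is a sum of sinks $S$. Since $v\cong v\oplus S$, there is an idempotent $e'$ whose image is isomorphic to $v$ and such that the image of $1-e'$ is isomorphic to $S$. The idempotents $1-e$ and $1-e'$ lie in a common corner of $\cS(v,v)$, which is a finite product of matrix rings over fields, and they have the same ranks. So they are conjugate in $\End(v)$, and the image of $e$ is isomorphic to $v$. Hence $v$ and the sinks generate the monoid.

Finally, suppose that $v^n\oplus S\cong v^m\oplus S'$, where $S$ and $S'$ are sums of sinks. Reducing modulo $\cS$ gives $n=m$. If $n=0$, then $S$ and $S'$ have the same multiplicities. If $n>0$, then $nv+S=nv=nv+S'$ follows from the stated relations.
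\end{proof}

For regular primes we need graphs with infinite emitters. Let $E$ be a directed graph with source and range maps $s$ and $r$. A vertex is a \emph{sink}, a \emph{finite emitter} or an \emph{infinite emitter} according as it emits no edges, a finite nonzero number of edges, or infinitely many.

The monoid $M(E)$ is generated by the vertices, together with elements $v_X$, where $v$ is an infinite emitter and $X\subseteq s^{-1}(v)$ is finite (compare \cite{AG}). Its relations are $v=\sum_{s(e)=v}r(e)$ for finite emitters, and
$$v_\emptyset=v,\qquad v_X=v_{X\cup\{e\}}+r(e)\quad(e\in s^{-1}(v)\setminus X)$$
for infinite emitters.

Suppose that $E$ is finite. Its Leavitt path algebra $L(E)$ is generated by orthogonal idempotents $v$, indexed by the vertices, and by elements $e,e^*$, indexed by the edges. The relations are
\begin{equation}\label{eq:CK1}
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),
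\end{equation}
together with, for each finite emitter $v$,
\begin{equation}\label{eq:CK2}
v=\sum_{s(e)=v}ee^*.
\end{equation}
Let $\Sigma(E)$ be the set of square matrices over the path algebra of $E$ that become invertible when all edges are set equal to zero. We use the following theorem, stated here with our convention for the direction of edges.

\begin{theor}[Ara and Brustenga {\cite[Section 4]{AB}}]\label{thm:AB}
Let $E$ be a finite graph. The universal localization $Q(E)=L(E)\Sigma(E)^{-1}$ is a regular $k$-algebra, and $v\mapsto[v]$ defines an isomorphism $M(E)\cong V(Q(E))$.
\end{theor}

Now let $E$ be arbitrary. Call a finite subgraph $D$ \emph{admissible} if every finite emitter of $E$ that lies in $D$ emits in $D$ either all of its edges or none. The admissible subgraphs form a directed set with union $E$. Let $D^+$ be obtained from $D$ by adding, for each infinite emitter $v$ of $E$ lying in $D$, a new sink $w_v$ and one edge from $v$ to $w_v$.

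\begin{lem}\label{lem:graphs}
For every graph $E$ there is a regular $k$-algebra $Q(E)$ containing the vertices as orthogonal idempotents, with $Q(E)=\bigoplus_{v,v'}vQ(E)v'$, such that $v\mapsto[v]$ extends to an isomorphism $M(E)\cong V(Q(E))$. For every sink $w$ of $E$ there is a unital $k$-algebra homomorphism $wQ(E)w\to k$.
\end{lem}

\begin{proof}
Let $D$ be admissible. Define a unital algebra $Q_D$ as follows. Take the generators of $L(D)$ and impose \eqref{eq:CK1}. Impose \eqref{eq:CK2} only at the finite emitters of $E$ that emit edges in $D$. Then invert $\Sigma(D)$. For an infinite emitter $v$ of $E$ lying in $D$, put $g_v=v-\sum ee^*$, where the sum runs over the edges of $D$ with source $v$.

We claim that
\begin{equation}\label{eq:corner}
Q(D^+)\cong\End_{Q_D}\Bigl(Q_D\oplus\bigoplus_v g_vQ_D\Bigr).
\end{equation}
Send the new edge at $v$ to the inclusion $g_vQ_D\to vQ_D$, and its adjoint to the projection. This maps $L(D^+)$ to the right-hand side. As the vertices $w_v$ are sinks, a matrix in $\Sigma(D^+)$ is block triangular. One diagonal block is in $\Sigma(D)$ and the others are invertible matrices over $k$. So the map extends to $Q(D^+)$.

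Conversely, the corner of $Q(D^+)$ at the sum of the vertices of $D$ satisfies the relations defining $Q_D$. The new edges and their adjoints implement equivalences between $g_v$ and $w_v$. This gives a homomorphism in the other direction, and the two are mutually inverse on generators. This proves \eqref{eq:corner}.

By Theorem~\ref{thm:AB}, the algebra $Q_D$ is regular and $V(Q_D)\cong M(D^+)$, with $[g_v]$ corresponding to $w_v$. If $D\subseteq D'$, then a matrix in $\Sigma(D)$, extended by the identity at the new vertices, belongs to $\Sigma(D')$. So there is a homomorphism $Q_D\to Q_{D'}$, possibly non-unital, which is the identity on generators. The induced map of monoids fixes the vertices of $D$. It sends $w_v$ to $w_v+\sum r(e)$, where $e$ runs over the edges with source $v$ that are in $D'$ but not in $D$. Hence $Q(E)=\varinjlim Q_D$ is regular, and $V(Q(E))\cong\varinjlim M(D^+)=M(E)$.

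Let $w$ be a sink, and let $H$ be the space of all formal $k$-linear combinations, possibly infinite, of the finite paths that end at $w$. A vertex $v$ acts on $H$ by retaining the paths that start at $v$. An edge $e$ acts by prefixing $e$, and $e^*$ acts by removing an initial $e$; both give zero on the paths where this is impossible. Relations \eqref{eq:CK1} and \eqref{eq:CK2} hold. The matrices in $\Sigma(D)$ are inverted by geometric series, which converge coefficientwise. Thus $Q(E)$ acts on $H$. Since $wH$ is one-dimensional, we obtain the required homomorphism.
\end{proof}

Let $G$ be an abelian group and let $\varphi\colon F(J)\to G$ be a homomorphism. We write $F(J)\sqcup_\varphi G$ for the disjoint union of $F(J)$ and $G$, made into a monoid by their own additions and the rule $x+g=\varphi(x)+g$.

We attach a graph $E(G,\varphi)$ to these data. Choose an infinite set $W\supseteq G$ with $|W|\ge|J|$. The vertex set is $E^0=W\sqcup\{u\}\sqcup J$. Choose a homomorphism $\psi\colon F(E^0)\to G$ that extends $\varphi$, is the identity on $G\subseteq W$, and sends $u$ to $0$. The set
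$$P=\{\rho\in F(E^0):\psi(\rho)=0,\ \rho\ge u\}$$
has cardinality at most $|W|$, so there is a surjection $v\mapsto\rho_v$ from $W$ onto $P$. The edges are as follows.
\begin{itemize}
\item Each $v\in W$ emits one loop, and one further edge to each term of $\rho_v$, counted with multiplicity.
\item The vertex $u$ emits a countably infinite set of edges to each vertex, including itself.
\item The vertices in $J$ are sinks.
\end{itemize}

\begin{lem}\label{lem:regular}
Let $E=E(G,\varphi)$. There is an isomorphism $M(E)\cong F(J)\sqcup_\varphi G$ that is the identity on $J$ and on $G\subseteq W$. Let $\cA(G,\varphi)$ be the $k$-category whose objects are the vertices of $E$, with $\Hom(v,v')=v'Q(E)v$. Then $\cA(G,\varphi)$ is regular, its monoid is $F(J)\sqcup_\varphi G$, and $J$ is a set of sinks with $k_j=k$.
\end{lem}

\begin{proof}
Put $N=M(E)$. Sending every generator outside $J$ to $\infty$ defines a homomorphism $N\to F(J)\cup\{\infty\}$. Thus $N=F(J)\sqcup N'$, where $N'$ consists of the elements that involve some generator outside $J$.

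Each $u_X$ dominates every finite sum of vertices, because $u$ emits infinitely many edges to every vertex. Also $u_Y\le u$ for all $Y$, and $u\le v$ for all $v\in W$. Consequently every element of $N'$ dominates every element of $N$. In particular, for $a,b\in N'$ we can write $b=a+(a+c)$, where $a+c\in N'$. So $N'$ is a group.

Let $o$ be its neutral element. The map $x\mapsto x+o$ identifies $N'$ with the Grothendieck group of $N$. By the presentation of $N$, this group is the free abelian group on $E^0$ modulo the subgroup generated by $P$.

That subgroup is the kernel of the extension of $\psi$. Indeed, if $\psi(a)=\psi(b)$ with $a,b\in F(E^0)$, take $v\in W$ with $\psi(v)=-\psi(a)$. Then both $a+v+u$ and $b+v+u$ belong to $P$. It follows that $\psi$ induces an isomorphism $N'\cong G$, which proves the first assertion.

By Lemma~\ref{lem:graphs}, the category $\cA(G,\varphi)$ is regular with monoid $N$. The classes of the vertices in $J$ are distinct atoms of $N$, so these objects are indecomposable and pairwise non-isomorphic. By regularity, their endomorphism rings are division rings, and there are no nonzero morphisms between distinct ones. Each of these division rings has a unital $k$-algebra homomorphism to $k$, so it equals $k$.
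\end{proof}

\section{Realization by regular rings}\label{sec:rings}

We can now assemble the pieces and prove Theorem~\ref{thm:main}(1).

\begin{theor}\label{thm:rings}
Let $M$ be a primely generated conical refinement monoid and let $K$ be a field. Then $M\cong V(R)$ for a regular $K$-algebra $R$. If $u$ is an order-unit of $M$, then $R$ can be chosen unital, with $[1]$ corresponding to $u$.
\end{theor}

\begin{proof}
Present $M$ as in Theorem~\ref{thm:AP}. Let $\kappa$ be an infinite cardinal with $\kappa\ge|\Omega|$, and let $k$ be a purely transcendental extension of $K$ of degree $\kappa$. We specify the data required by Theorem~\ref{thm:poset}. In both cases below, $\Omega_p$ will be a set of objects indexed by $M_p$. Also, $J_p$ will contain a sink $j_\omega$ for each $\omega\in\Omega_{<p}$, and we set $\lambda(j_\omega)=\omega$.

If $p$ is regular, put $\cA_p=\cA(G_p,\varphi_p)$, with set of sinks $J_p=\{j_\omega:\omega\in\Omega_{<p}\}$. Let $\Omega_p$ be the set of vertices $G_p\subseteq W$. Here every $k_j$ is $k$, and we take $\sigma_j$ to be the identity.

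If $p$ is free, let $\Xi_p$ be the set of nonzero $\xi\in F(\Omega_{<p})$ with $\varphi_p(\xi)=0$. Start with $\cT(\Xi_p)$, and denote its distinguished object by $v_p$. Add isolated objects $j_\omega$, for $\omega\in\Omega_{<p}$, each with endomorphism ring $k$. For each $(n,g)\in M_p$, adjoin as a further object the direct sum of $v_p^{\,n}$ and of the objects $j_\omega$, where $\omega$ runs over the terms of $x_g$. These sums form the set $\Omega_p$, and the resulting category is $\cA_p$.

In this case we put $J_p=\Xi_p\sqcup\{j_\omega:\omega\in\Omega_{<p}\}$, and $\lambda(\xi)=\xi$ for $\xi\in\Xi_p$. Since $|\Xi_p|\le\kappa$, each field $k_j$ is purely transcendental of degree $\kappa$ over $K$. So it has a $K$-embedding $\sigma_j$ into $k$.

Theorem~\ref{thm:poset} provides a regular $K$-algebra $R$ whose monoid is
$$N=\Bigl(\bigoplus_{p\in I}V(\cA_p)\Bigr)\Big/\bigl([j]=[\lambda(j)]\bigr).$$
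It remains to identify $N$ with $M$.

Send each generator $[\omega]$ of $M$ to the class in $N$ of the object $\omega$. For regular $p$, the relations $(R_p)$ hold in $N$ by Lemma~\ref{lem:regular}. For free $p$, we have $[v_p]+[\lambda(\xi)]=[v_p]$ for all $\xi\in\Xi_p$, so $(R_p)$ holds by Lemma~\ref{lem:absorb}. We obtain a homomorphism $\alpha\colon M\to N$. Each $V(\cA_p)$ is generated by $\Omega_p$ and $J_p$, since for free $p$ the object $(1,0)$ is isomorphic to $v_p$. The class of each sink is a sum of classes of elements of $\Omega$. Hence $\alpha$ is surjective.

Next we define $\beta_p\colon V(\cA_p)\to M$. It sends each sink $j$ to the sum in $M$ of the terms of $\lambda(j)$.
\begin{itemize}
\item If $p$ is regular, it sends $g\in G_p$ to $[g]$. This is well defined by Lemma~\ref{lem:regular} and $(R_p)$.
\item If $p$ is free, it sends $v_p$ to $[(1,0)]$. By Lemma~\ref{lem:free}, we only need to check the relations $v_p=v_p+\xi$. These are respected because of $(R_p)$ and $\varphi_p(\xi)=0$.
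\end{itemize}
In both cases $\beta_p$ sends the class of each object $\omega\in\Omega_p$ to $[\omega]$. For free $p$ this follows from $(R_p)$ and $\varphi_p(x_g)=g$. The maps $\beta_p$ therefore induce $\beta\colon N\to M$ with $\beta\alpha=\mathrm{id}_M$. Thus $\alpha$ is an isomorphism.

Finally, if $u$ is an order-unit, choose an idempotent matrix $e\in M_n(R)$ representing it. Then $eM_n(R)e$ is a unital regular $K$-algebra. Its monoid is the order-ideal generated by $u$, which is $M$.
\end{proof}

\begin{rema}
We used an object for every element of $M_p$, rather than one object for each prime. To see why, let $I$ be an infinite descending sequence of free elements. Take $G_p=G$ for a fixed uncountable group $G$, and $\varphi_{pq}(n,g)=g$. Then no choice of one representative for each prime generates $M$. This causes no difficulty above, because Theorem~\ref{thm:poset} needs only finitely many primes at a time.
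\end{rema}

\section{Realization by $C^*$-algebras of real rank zero}\label{sec:cstar}

The fields of rational functions used in Lemma~\ref{lem:free} have no counterpart among $C^*$-algebras of real rank zero. We first record the resulting $K_1$-obstruction. We then show that it is the only obstruction when the free primes satisfy the descending chain condition.

\begin{prop}\label{prop:necessary}
Let $A$ be a $C^*$-algebra of real rank zero such that $M=V(A)$ is primely generated. Then $M$ satisfies $(*)$.
\end{prop}

\begin{proof}
Let $p$ be a free prime, represented by a projection $e\in M_n(A)$, and put $B=eM_n(A)e$. Then $B$ has real rank zero \cite{BP}. Its monoid is the order-ideal generated by $p$, namely $M_{<p}\sqcup M_p$.

Let $B_0$ be the closed ideal of $B$ generated by the entries of the projections whose classes lie in $M_{<p}$. Then $V(B_0)=M_{<p}$. By \cite[Proposition 1.4 and Theorem 7.2]{AGOP},
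$$V(B/B_0)\cong V(B)/M_{<p}\cong\Z^+,$$
with the class of the identity as generator. So $B/B_0$ has real rank zero and no nontrivial projections, which means that $B/B_0=\mathbb{C}$.

Since $K_1(\mathbb C)=0$, the map $K_0(B_0)\to K_0(B)$ is injective. As $B_0$ has real rank zero, $K_0(B_0)$ is the Grothendieck group of $M_{<p}$. If $p+x=p+y$ with $x,y\in M_{<p}$, then $x$ and $y$ agree in $K_0(B)$, and hence in $K_0(B_0)$. This is the conclusion of $(*)$.
\end{proof}

A finite graph satisfies \emph{Condition (K)} if every vertex lying on a cycle is the base of at least two closed paths that return to it only at their end. For a finite graph $D$ we have $V(C^*(D))\cong M(D)$ by \cite[Theorem 7.1]{AMP}. Under Condition (K), the algebra $C^*(D)$ has real rank zero \cite{HS}.

\begin{lem}\label{lem:cstargraph}
Let $E$ be a graph in which every finite subgraph is contained in an admissible subgraph satisfying Condition (K). Then $M(E)\cong V(A)$ for a $C^*$-algebra $A$ of real rank zero.
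\end{lem}

\begin{proof}
For admissible $D$, let $A_D$ be the universal $C^*$-algebra generated by orthogonal projections and partial isometries indexed by the vertices and edges of $D$, with the following relations. We impose \eqref{eq:CK1} and the inequalities $ee^*\le s(e)$. We impose \eqref{eq:CK2} only at the finite emitters of $E$ that emit edges in $D$.

The argument for \eqref{eq:corner}, with the matrices $\Sigma$ omitted, identifies $A_D$ with a full corner of $C^*(D^+)$. Thus $V(A_D)\cong M(D^+)$, and the maps $A_D\to A_{D'}$ induce the same monoid maps as in Lemma~\ref{lem:graphs}. Therefore $A=\varinjlim A_D$ satisfies $V(A)\cong M(E)$. If $D$ satisfies Condition (K), then so does $D^+$. Real rank zero passes to corners and to inductive limits \cite{BP}, so $A$ has real rank zero.
\end{proof}

The following result completes the proof of Theorem~\ref{thm:main}(2).

\begin{theor}\label{thm:cstar}
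Let $M$ be a primely generated conical refinement monoid which satisfies $(*)$ and whose free primes satisfy the descending chain condition. Then $M\cong V(A)$ for a $C^*$-algebra $A$ of real rank zero.
\end{theor}

\begin{proof}
Present $M$ as in Theorem~\ref{thm:AP}. We build a graph $E$ whose vertex set contains $\Omega$, with one part for each $p\in I$.

For regular $p$, take the vertices of $E(G_p,\varphi_p)$ that are not sinks, together with all its edges. An edge ending at the sink indexed by $\omega\in\Omega_{<p}$ is redirected to the vertex $\omega$ of $E$. Write $u_p$ and $W_p$ for $u$ and $W$, so that $M_p\subseteq W_p$.

For free $p$, take a vertex $v_p$ and the vertices $(n,g)\in M_p$. The vertex $v_p$ emits a countably infinite set of edges to each $\omega\in\Omega_{<p}$; it is a sink if $p$ is minimal. The vertex $(n,g)$ emits $n$ edges to $v_p$, and one edge to each term of $x_g$.

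Every cycle of $E$ lies within the part of a single regular prime. Let $D$ be admissible, and consider each regular $p$ whose part meets $D$. Add to $D$ the vertex $u_p$, two loops at $u_p$, and an edge from $u_p$ to each vertex of $W_p$ in $D$. The enlarged graph is admissible. In it, a vertex $v\in W_p$ lying on a cycle has an edge to $u_p$ and an edge from $u_p$. So the enlarged graph satisfies Condition (K). By Lemma~\ref{lem:cstargraph}, it now suffices to prove that $M(E)\cong M$.

For a finite set $X$ of edges emitted by $v_p$, write $r(X)\in F(\Omega_{<p})$ for the sum of their ranges. We define $\beta\colon M(E)\to M$ as follows. On the part of a regular prime, use Lemma~\ref{lem:regular} and $(R_p)$. On the part of a free prime, put
$$\beta(\omega)=[\omega]\quad(\omega\in M_p),\qquad \beta\bigl((v_p)_X\bigr)=\bigl[(1,-\varphi_p(r(X)))\bigr],$$
where $(v_p)_\emptyset=v_p$. The relations of $M(E)$ are respected because of $(R_p)$, and $\beta(\omega)=[\omega]$ for all $\omega\in\Omega$.

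We claim that the vertices in $\Omega$ satisfy all the relations $(R_p)$ in $M(E)$. For regular $p$ this follows from Lemma~\ref{lem:regular}. For free $p$ we use induction, which is allowed by the chain condition. We may thus assume that $(R_q)$ holds for every $q<p$. By Theorem~\ref{thm:AP}, there is then a homomorphism $M_{<p}\to M(E)$ with $[\omega]\mapsto\omega$.

Let $x\in F(\Omega_{<p})$ satisfy $\varphi_p(x)=0$. Then $p+x=p$ in $M$. By $(*)$, there is $z\in F(\Omega_{<p})$ such that $x+z=z$ in $M_{<p}$, and hence in $M(E)$. Since $v_p$ emits infinitely many edges to each term of $z$, we have $z\le(v_p)_X$ for every $X$. Consequently
\begin{equation}\label{eq:absorbX}
(v_p)_X+x=(v_p)_X\qquad\text{whenever }\varphi_p(x)=0.
\end{equation}
Taking $X=\emptyset$ and applying Lemma~\ref{lem:absorb} gives $(R_p)$. This proves the claim.

We therefore have a homomorphism $\alpha\colon M\to M(E)$ with $\beta\alpha=\mathrm{id}_M$. Its image contains the generators in the parts of the regular primes, by Lemma~\ref{lem:regular}. For free $p$, it contains $M_p$, and so it contains $v_p=(1,0)$. Given $X$, choose $y\in F(\Omega_{<p})$ with $\varphi_p(y)=-\varphi_p(r(X))$. By \eqref{eq:absorbX},
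$$v_p+y=(v_p)_X+r(X)+y=(v_p)_X.$$
So $(v_p)_X$ is also in the image, and $\alpha$ is an isomorphism.
\end{proof}

\begin{rema}
If $M$ is countable, then the graph above can be chosen countable, and $A$ is separable. The monoid $\langle p,q\mid p=p+q\rangle$ fails $(*)$, as one sees by taking $x=q$ and $y=0$. So the two parts of Theorem~\ref{thm:main} describe different classes, even among finitely generated monoids.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Areal} P. Ara, \emph{The realization problem for von Neumann regular rings}, in: Ring Theory 2007, World Scientific, 2009, 21--37.

\bibitem{Aposet} P. Ara, \emph{The regular algebra of a poset}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1505--1546.

\bibitem{ABCPV} P. Ara, J. Bosa, L. Cantier, E. Pardo, E. Vilalta, \emph{Super adaptable graphs and the realization problem}, arXiv:2609.21420.

\bibitem{ABP} P. Ara, J. Bosa, E. Pardo, \emph{The realization problem for finitely generated refinement monoids}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No. 33.

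\bibitem{AB} P. Ara, M. Brustenga, \emph{The regular algebra of a quiver}, J. Algebra \textbf{309} (2007), 207--235.

\bibitem{AG} P. Ara, K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

\bibitem{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara, E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{AGP} P. Ara, K. R. Goodearl, E. Pardo, \emph{$K_0$ of purely infinite simple regular rings}, $K$-Theory \textbf{26} (2002), 69--100.

\bibitem{AMP} P. Ara, M. A. Moreno, E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{AP} P. Ara, E. Pardo, \emph{Primely generated refinement monoids}, Israel J. Math. \textbf{214} (2016), 379--419; arXiv:1407.5406.

\bibitem{Ber} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

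\bibitem{Brook} G. Brookfield, \emph{Cancellation in primely generated refinement monoids}, Algebra Universalis \textbf{46} (2001), 343--371.

\bibitem{BP} L. G. Brown, G. K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem{Goo} K. R. Goodearl, \emph{Von Neumann Regular Rings}, second edition, Krieger, 1991.

\bibitem{Goo95} K. R. Goodearl, \emph{Von Neumann regular rings and direct sum decomposition problems}, in: Abelian Groups and Modules (Padova, 1994), Kluwer, 1995, 249--255.

\bibitem{GW} K. R. Goodearl, F. Wehrung, \emph{The complete dimension theory of partially ordered systems with equivalence and orthogonality}, Mem. Amer. Math. Soc. \textbf{176} (2005), no. 831.

\bibitem{HS} J. H. Hong, W. Szyma\'nski, \emph{Purely infinite Cuntz--Krieger algebras of directed graphs}, Bull. London Math. Soc. \textbf{35} (2003), 689--696.

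\bibitem{Szy} W. Szyma\'nski, \emph{The range of $K$-invariants for $C^*$-algebras of infinite graphs}, Indiana Univ. Math. J. \textbf{51} (2002), 239--249.

\bibitem{Weh} F. Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

\end{thebibliography}

\end{document}
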